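\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\htheta}{\hat\theta}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title{The Critical Phase for the Deformed Vortex Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

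\begin{document}

\begin{abstract}
We consider the deformed Hermitian-Yang-Mills (dHYM) system on $SU(2)$-equivariant bundles of vortex type over $X\times\PP^1$, where $X$ is a compact Riemann surface. We prove that $Z$-stability implies the existence of a solution at every phase. For phases below $\pi/2$, we prove the converse up to an explicit critical phase, and we show that this phase is optimal by constructing simple, unstable bundles of rank $3$ on $\PP^1\times\PP^1$ which admit solutions. This proves one direction of a conjecture of Collins-Zhang and disproves the other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Donaldson-Uhlenbeck-Yau theorem, an indecomposable holomorphic bundle carries a Hermitian-Yang-Mills metric exactly when it is slope stable. A similar statement is expected for the deformed Hermitian-Yang-Mills (dHYM) equation, with the slope replaced by the phase of a central charge. Collins-Zhang \cite{CZ} proved such a statement for a class of equivariant bundles of arbitrary rank, in a restricted range of phases, and conjectured that the restriction can be removed. In this paper we show that half of their conjecture is true, and we find the exact phase beyond which the other half fails.

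Let $(X,\omega)$ be a compact Riemann surface of area $V_X$, let $\sigma>0$, and give $\cX=X\times\PP^1$ the K\"ahler form $\omega_\cX=p_1^*\omega+\frac{\sigma}{2\pi}p_2^*\omega_{FS}$, where $\int\omega_{FS}=2\pi$. A bundle of \emph{vortex type} is a non-split $SU(2)$-equivariant extension
\[
0\to p_1^*E_1\to\cE\to p_1^*E_2\otimes p_2^*\mathcal O(2)\to0,\qquad \rk E_2=1 .
\]
It is determined by a triple $(E_1,E_2,\Phi)$ with $0\ne\Phi\in H^0(X,E_1\otimes E_2^\vee)$. We call $\cE$ \emph{irreducible} if it is not a non-trivial equivariant direct sum. The central charge is $Z_\cX(\cdot)=-\int_\cX e^{-\frac{i}{2\pi}\omega_\cX}ch(\cdot)$, and its argument is called the phase. We always assume that the phase $\htheta$ of $\cE$ lies in $(0,\pi)$. By a \emph{solution of the dHYM system} we mean a smooth $SU(2)$-invariant Hermitian metric on $\cE$ whose curvature satisfies
\begin{equation}\label{eq:dhym}
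{\rm Im}\big(e^{-i\htheta}(\omega_\cX\otimes I-F)^2\big)=0,\qquad
{\rm Re}\big(e^{-i\htheta}(\omega_\cX\otimes I-F)^2\big)>0 .
\end{equation}

\begin{defn}[\cite{CZ}]\label{def:stab}
The bundle $\cE$ is $Z$-stable if
\begin{itemize}
\item[(a)] all of its non-zero equivariant coherent quotients have ${\rm Im}\,Z_\cX>0$, and
\item[(b)] all of its proper equivariant coherent subsheaves with phase in $(0,\pi]$ have phase less than $\htheta$.
\end{itemize}
\end{defn}

The main theorem of \cite{CZ} is that, for irreducible $\cE$, solvability of \eqref{eq:dhym} is equivalent to $Z$-stability when $\htheta\le\arctan\frac{\sigma}{4\pi}$ or $\htheta\ge\frac\pi2$. The equivalence at the remaining phases is \cite[Conjecture 8.6]{CZ}.

Our result involves a universal constant. For $b>1$ and $0\le p<b$ set
\begin{equation}\label{eq:mfH}
m(p)=\sqrt{(1+p)(1-p/b)},\qquad f(p)=\frac1{1+b}\int_0^p\frac{1+q-m(q)}{q}\,dq,\qquad H(p)=\frac{2m\,e^{f}}{2+p}.
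\end{equation}
Then $H=1+O(p^2)$, and we define
\begin{equation}\label{eq:J1}
J_1(p)=\frac1p-\frac{b-1}{2b}+\int_0^p\frac{1-H(q)}{q^2}\,dq .
\end{equation}
Let $b_*$ be the largest $b$ for which $J_1(\frac{b-1}2)=0$. We prove in Lemma~\ref{lem:bstar} that $b_*$ exists and that $8<b_*<\frac{17}2$. The \emph{critical phase} is
\[
\theta_*=\arctan\Big((b_*-1)\frac{\sigma}{4\pi}\Big).
\]

\begin{thm}\label{thm:main}
Let $\sigma>0$. In {\rm(i)} and {\rm(ii)}, let $(X,\omega)$ be any compact Riemann surface and let $\cE$ be a bundle of vortex type with phase $\htheta\in(0,\pi)$.
\begin{itemize}
\item[(i)] If $\cE$ is $Z$-stable, then it admits a solution of the dHYM system.
\item[(ii)] If $\htheta\in(0,\theta_*]\cup[\frac\pi2,\pi)$, and $\cE$ is irreducible and admits a solution of the dHYM system, then $\cE$ is $Z$-stable.
\item[(iii)] The range in {\rm(ii)} is optimal. For every $\htheta\in(\theta_*,\frac\pi2)$ with $\tan\htheta\ne\frac{4\pi}{3\sigma}$, there are a K\"ahler form $\omega$ on $X=\PP^1$ and a bundle $\cE$ of vortex type, of rank $3$ and phase $\htheta$, which admits a solution of the dHYM system and is not $Z$-stable. Its only equivariant endomorphisms are scalars; in particular it is irreducible.
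\end{itemize}
\end{thm}

The single phase left out of (iii) is one at which our rank $3$ construction meets an arithmetic constraint; see Section~\ref{sec:comments}. The bundles in (iii) are strictly destabilized by a subbundle of $E_1$, so they also disprove \cite[Conjecture 4.24]{CZ}, which predicts that this cannot happen.

By \cite[Corollary 8.8]{CZ}, a bundle of vortex type which lies in the heart of the equivariant Arcara-Bertram stability condition \cite{AB} and is Bridgeland stable there is $Z$-stable. Together with Proposition~\ref{prop:CZ} below, this gives the following.

\begin{cor}
At every phase in $(0,\pi)$, a bundle of vortex type which is a Bridgeland stable object of this heart admits a solution of the dHYM system. The converse is false: the bundles of Theorem~\ref{thm:main}{\rm(iii)} lie in the heart, admit solutions, and are not Bridgeland stable.
\end{cor}

All three parts of the theorem come from one observation. If $(h_1,h_2)$ solves the reduced equations on $X$, then the curvature of the modified metric $h_1(I+\frac12\tan\htheta\,\Phi\Phi^\dagger)$ is a constant multiple of the identity plus a function times $\Phi\Phi^\dagger$. The matrix part of the system is therefore that of the classical vortex equation, and the extra nonlinearity is confined to two scalar equations. The paper is organized as follows.
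\begin{itemize}
\item Section~\ref{sec:background} discusses earlier work and states the results of \cite{CZ} that we use.
\item Section~\ref{sec:normal} puts the equations in normal form.
\item Section~\ref{sec:critical} locates $b_*$ and proves some inequalities for functions of one variable at $b=b_*$.
\item Section~\ref{sec:necessity} proves (ii), by inserting these functions into a Chern-Weil formula.
\item Section~\ref{sec:existence} proves (i) by a variational argument.
\item Section~\ref{sec:examples} proves (iii) by a shooting argument.
\item Section~\ref{sec:comments} comments on what remains open.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Earlier work}
The classical vortex equations and their relation to stability are due to Bradlow \cite{Br} and Garc\'ia-Prada \cite{GP}. Fully nonlinear equations on vortex bundles of rank $2$, where the unknowns are scalar, were studied by Pingali \cite{Pi}, Takahashi \cite{Tak} and Ghosh \cite{Gh}. For general bundles, Dervan-McCarthy-Sektnan \cite{DMS} proved a correspondence in the large volume limit, and Keller-Scarpa \cite{KS} proved that stability is necessary for $Z$-positive solutions on rank $2$ bundles over surfaces. The closest work to ours is \cite{CZ}. Since then, Li-Sun \cite{LS} have proved a correspondence for a family of rank $4$ chains on $\PP^1\times\PP^1$ at one fixed phase; their bundles are not of vortex type.

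A variational approach to the missing phases was suggested in \cite[Section 8.2]{CZ}. The approach taken here uses neither geodesics in the space of almost calibrated metrics nor convexity of the deformed functional. In the coordinates of Section~\ref{sec:existence} our functional resembles the one introduced by Gon\c calves-Uhlenbeck \cite{GU} for constant mean curvature surfaces and studied by Huang-Lucia-Tarantello \cite{HLT}. The concentration at a point used in Section~\ref{sec:examples} has a counterpart in Tarantello's blow-up analysis of that functional \cite{Tar}.

\subsection{Notation and conventions}
We write $K=i\Lambda F$ for the contracted curvature, $\nabla$ for the $(1,0)$ part of a Chern connection, and $\Delta=i\Lambda\del\dbar$. Multiplying a metric by $e^u$ replaces $K$ by $K-\Delta u$. Integrals over $X$ are taken against $\omega$. For a bundle-valued $(1,0)$-form $\eta$ we put $\dv\eta=-i\Lambda\dbar\eta$. Products of $1$-forms are contracted. Thus, if $\omega=i\,dz\wedge d\bar z$ at a point and $p$ is real, then
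\[
\dv\eta=\nabla_{\bar z}\eta_z,\qquad \eta\eta^\dagger=\eta_z\eta_z^\dagger,\qquad\langle\eta,\del p\rangle=\eta_z\,p_{\bar z}.
\]

The case $\htheta\ge\frac\pi2$ of Theorem~\ref{thm:main} is \cite[Corollary 4.13]{CZ}, so \emph{from now on $0<\htheta<\frac\pi2$}. Set $n=\rk E_1$ and
\[
\alpha=\tan\htheta,\qquad b=1+\frac{4\pi\alpha}{\sigma},\qquad \mu=\alpha+\frac1\alpha,\qquad \alpha_0=\mu-\frac b\alpha,\qquad \phi=\sqrt\alpha\,\Phi,\qquad p=|\phi|^2 .
\]
Then $\htheta\le\theta_*$ means $b\le b_*$, while the range treated in \cite{CZ} is $b\le2$. For any curvature $K$ we write $a=K+\alpha^{-1}$, with the same decorations.

\subsection{The deformed Vortex equations}
An invariant metric on $\cE$ is a pair $(h_1,h_2)$ of metrics on $E_1,E_2$. In our notation, the dimensional reduction of \cite[Section 3]{CZ} turns the equation in \eqref{eq:dhym} into
\begin{equation}\label{eq:dv}
\tfrac12\{a_1,I+\phi\phi^\dagger\}=\mu I+\tfrac12\nabla\phi(\nabla\phi)^\dagger,\qquad (b-p)\,a_2=\mu+\tfrac12|\nabla\phi|^2 .
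\end{equation}
The definition of $\htheta$ becomes
\begin{equation}\label{eq:phase}
2\pi(\deg E_1+b\deg E_2)=(n\alpha+\alpha_0)V_X .
\end{equation}
Given \eqref{eq:dv}, the inequality in \eqref{eq:dhym} is equivalent to the positivity of $A_1=K_1+\phi\phi^\dagger/\alpha$ and $A_2=K_2+(b-1-p)/\alpha$ \cite[Lemma 3.8]{CZ}. By \eqref{eq:dv}, both $\{A_1,I+\phi\phi^\dagger\}$ and $(b-p)A_2$ are positive. Testing the first on an eigenvector of $A_1$ gives $A_1>0$. Hence \emph{solutions of the dHYM system are exactly the solutions of \eqref{eq:dv} with $p<b$.}

\subsection{Stability}
Let $\lambda=\alpha V_X/2\pi$, and consider the conditions
\begin{itemize}
\item[(A)] $\deg(E_1/S)>\lambda\rk(E_1/S)$ for all subbundles $S\subsetneq E_1$ containing $\Phi(E_2)$;
\item[(B)] $\deg S<\lambda\rk S$ for all subbundles $0\ne S\subset E_1$.
\end{itemize}
The following is contained in \cite[Lemmas 4.20, 4.21 and Propositions 4.19, 4.22]{CZ}, and holds for all $\htheta\in(0,\frac\pi2)$.

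\begin{prop}[Collins-Zhang]\label{prop:CZ}
The bundle $\cE$ is $Z$-stable if and only if it satisfies {\rm(A)}, {\rm(B)} and Definition~\ref{def:stab}{\rm(a)}. In that case the triple has only scalar endomorphisms. If $\cE$ is irreducible and admits a solution of the dHYM system, then it satisfies {\rm(A)} and Definition~\ref{def:stab}{\rm(a)}.
\end{prop}

\section{A normal form for the deformed Vortex equations}\label{sec:normal}

\subsection{Some functions of one variable}
Let $p_b=\frac{b-1}2$. With $m,f$ as in \eqref{eq:mfH}, define
\begin{gather*}
g=\log p+p-(1+b)f,\qquad W=\log(1+p/2)-p+bf,\\
M=2\frac{dm}{dp}=\frac{b-1-2p}{bm},\qquad R=\frac{(2b-p)m}{(2+p)(b-p)},\qquad w=\frac{1+bR}{1+b}.
\end{gather*}
Then $dg/dp=m/p$, and $e^g$ is a smooth coordinate on $[0,b)$. We regard all these functions as functions of $g$, write ${}'=d/dg=(p/m)\,d/dp$, and put $g_b=g(p_b)$. Direct calculation gives
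\begin{equation}\label{eq:ids}
\begin{gathered}
W'=w-1,\qquad M'=-\frac{(1+b)^2p}{2b^2m^4},\qquad Rm=1+\frac{p(b-1-p)}{b(2+p)},\\
(1-w)(1+R)=\frac{p^2(b-1-p)}{(2+p)^2(b-p)},\qquad w'=-\frac{bp^2(2b-2-3p)}{2(1+p)(2+p)^2(b-p)^2}.
\end{gathered}
\end{equation}
In particular, on $[0,p_b]$ we have $0<R\le w\le1\le m$ and $w-R=(1-w)/b$, and $M$ decreases from $\frac{b-1}b$ to $0$.

\subsection{The normal form}
Let $L\subset E_1$ be the saturation of $\phi(E_2)$ and let $Q=E_1/L$. A metric on $E_1$ consists of metrics on $L$ and $Q$ and a smooth splitting $E_1=L\oplus Q$. Let $\Pi$ be the orthogonal projection to $L$, and let $\gamma=\nabla\Pi\in\Omega^{1,0}({\rm Hom}(L,Q))$ be the second fundamental form. The $LL$, $QL$ and $QQ$ blocks of the curvature are
\begin{equation}\label{eq:blocks}
K_L+|\gamma|^2,\qquad-\dv\gamma,\qquad K_Q-\gamma\gamma^\dagger ,
\end{equation}
where $\dv$ is taken in ${\rm Hom}(L,Q)$. If the metric on $L$ is multiplied by a function and the other data are kept, then $\gamma$, $|\gamma|^2$ and $\gamma\gamma^\dagger$ are each multiplied by that function.

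Given $(h_1,h_2)$ with $p<b$, let $h_L$ be the restriction of $h_1$ to $L$ and define
\[
\tilde h_1=h_1(I+\tfrac12\phi\phi^\dagger),\qquad \hat h_L=e^{p-bf}h_L,\qquad \hat h_2=e^fh_2 .
\]
The norm squared of $\phi$ with respect to $\hat h_L,\hat h_2$ is $e^g$. The metric $\tilde h_1$ differs from $h_1$ only on $L$, where it equals $(1+p/2)h_L=e^W\hat h_L$. From now on $\gamma$, its adjoint and its norm refer to $\tilde h_1$.

\begin{prop}\label{prop:normal}
For metrics with $p<b$, the system \eqref{eq:dv} is equivalent to
\begin{gather}
\dbar\gamma=0,\qquad K_Q=\alpha I+\gamma\gamma^\dagger,\label{eq:N1}\\
\hat a_L=\frac{2+bM}{1+b}\mu-w|\gamma|^2,\qquad \hat a_2=\frac{2-M}{1+b}\mu-\frac{1-R}{1+b}|\gamma|^2 .\label{eq:N2}
\end{gather}
\end{prop}

\begin{proof}
By continuity we may work where $\phi\ne0$. Let $\gamma_0$ be the second fundamental form for $h_1$, so that $\nabla\phi=\frac{\del p}p\phi+\gamma_0\phi$ and $\gamma=(1+p/2)\gamma_0$. The $QL$ and $QQ$ blocks of the first equation in \eqref{eq:dv} are
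\[
(1+p/2)\dv\gamma_0+\tfrac12\langle\gamma_0,\del p\rangle=0,\qquad a_Q=\mu I+(1+p/2)\gamma_0\gamma_0^\dagger ,
\]
and these are \eqref{eq:N1}. With $\mu_1=\mu+|\del p|^2/(2p)$, the $LL$ block and the second equation are
\begin{equation}\label{eq:scalar}
a_L=\frac{\mu_1}{1+p}-\frac{2|\gamma|^2}{2+p},\qquad a_2=\frac{\mu_1}{b-p}+\frac{p|\gamma|^2}{(2+p)(b-p)} .
\end{equation}
Since $\phi$ is holomorphic, $\Delta\log p=a_2-a_L$. Therefore
\begin{align*}
\hat a_L+b\hat a_2&=a_L+ba_2-\Delta p=(1+p)a_L+(b-p)a_2-|\del p|^2/p,\\
\hat a_2-\hat a_L&=\Delta g=m(a_2-a_L)+M|\del p|^2/(2p).
\end{align*}
These expressions determine $a_L$ and $a_2$. Using $M=\frac m{1+p}-\frac m{b-p}$, we find that \eqref{eq:scalar} is equivalent to
\begin{equation}\label{eq:Dg}
\hat a_L+b\hat a_2=2\mu-|\gamma|^2,\qquad \hat a_2-\hat a_L=\Delta g=R|\gamma|^2-\mu M .
\end{equation}
Solving for $\hat a_L$ and $\hat a_2$ gives \eqref{eq:N2}.
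\end{proof}

The bound in the next lemma also appears in \cite[Lemma 6.1]{CZ}.

\begin{lem}\label{lem:max}
A solution of the dHYM system has either $p<p_b$ everywhere, or $p\equiv p_b$ and $\gamma\equiv0$.
\end{lem}

\begin{proof}
At a maximum of $g$, \eqref{eq:Dg} gives $M\ge0$, so $g\le g_b$. Near a point where $g=g_b$ we have $\Delta(g_b-g)\le\mu M\le C(g_b-g)$. The strong maximum principle gives $g\equiv g_b$, and then $\gamma\equiv0$ by \eqref{eq:Dg}.
\end{proof}

To construct solutions we discard the values of $M,R$ for $g>g_b$. An \emph{admissible extension} is a smooth extension of $M,R$ from $(-\infty,g_b]$ to $\mathbb R$ such that $0<R\le1$, $R=1$ for large $g$, and $M<0$ for $g>g_b$. We extend $w$ by its formula and $W$ by $W'=w-1$. Then $W$ is bounded.

\begin{lem}\label{lem:converse}
Fix an admissible extension. Let $\tilde h_1,\hat h_L,\hat h_2$ be smooth metrics, define $e^g=|\phi|^2$ using $\hat h_L,\hat h_2$, and suppose that $\tilde h_1|_L=e^{W}\hat h_L$ and that \eqref{eq:N1}, \eqref{eq:N2} hold. Then $\cE$ admits a solution of the dHYM system.
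\end{lem}

\begin{proof}
We still have $\Delta g=R|\gamma|^2-\mu M$, so $g\le g_b$ by the maximum principle. Hence $p\in[0,p_b]$ is a smooth function of $e^g$. We can invert the change of metrics and apply Proposition~\ref{prop:normal}.
\end{proof}

\section{The critical phase}\label{sec:critical}

This section concerns only functions of one variable on $(0,p_b]$. Put $v=e^{-g-W}=H/(pm)$. Then
\begin{equation}\label{eq:v}
v'=-wv,\qquad J_1'=-v,\qquad J_1=v-\int_{-\infty}^g(1-w)v\,dg .
\end{equation}
For the last identity, both sides have derivative $-v$ and both are $\frac1p-\frac{b-1}{2b}+O(p)$.

\subsection{Locating $b_*$}
We compare $H$ with its limit $H_\infty=2\sqrt{1+p}/(2+p)\le1$ as $b\to\infty$. Let $s=(1+p)/m$, which runs from $1$ to $\sqrt b$. Then $df/dp=\frac{s}{b(1+s)}$ and $\frac1{b-p}=\frac{b+s^2}{b(1+b)}$, so
\[
\epsilon:=\frac{d}{dp}\log\frac{H}{H_\infty}=\frac{s-1}{2b}\Big(\frac1{s+1}-\frac{s+1}{b+1}\Big).
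\]
For $b\ge8$ we claim that
\begin{equation}\label{eq:eps}
-\frac{0.172}{b+1}\le\epsilon\le\frac p{100},\qquad\text{and}\qquad\epsilon\ge0\ \text{ for }p\le2 .
\end{equation}
Where $\epsilon$ is negative it decreases in $s$, and its value at $s=\sqrt b$ is $-\frac{\sqrt b-1}{\sqrt b(\sqrt b+1)(b+1)}\ge-\frac{3-2\sqrt2}{b+1}$. For the upper bound, $\frac{s-1}{s+1}\le\frac{s^2-1}{4s}=\frac{(b+1)p}{4bm}$, so $\epsilon\le\frac{(b-3)p}{8b^2}\le\frac{5p}{512}$. Finally, $p\le2$ implies $s\le2$, so $(s+1)^2\le b+1$.

\begin{lem}\label{lem:bstar}
The number $J_1(p_b)$ is positive for $b=8$ and negative for all $b\ge\frac{17}2$. Hence $b_*$ exists, $8<b_*<\frac{17}{2}$, and $J_1(p_b)<0$ for all $b>b_*$.
\end{lem}

\begin{proof}
Integrating $H_\infty/p^2$ explicitly gives
\[
J_1(p)=\frac1{2b}+J_\infty(p)+\int_0^p\frac{H_\infty-H}{q^2}dq,\qquad J_\infty(p)=\frac{\sqrt{1+p}}p+\arctan\sqrt{1+p}-1-\frac\pi4 .
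\]
We have $J_\infty(\frac72)=-0.0490\ldots$ and $J_\infty(\frac{15}4)=-0.0635\ldots$.

If $b=8$, then $\epsilon=\frac{(s-1)(2-s)(4+s)}{144(s+1)}\le\frac1{230}$. Together with \eqref{eq:eps}, this gives $\log(H/H_\infty)\le\min\{\frac{p^2}{200},\frac p{230}\}$. Splitting the integral at $p=1$,
\[
\int_0^{7/2}\frac{H-H_\infty}{q^2}dq\le e^{3.5/230}\Big(\frac1{200}+\frac{\log3.5}{230}\Big)<0.011<\frac1{16}+J_\infty(\tfrac72).
\]
So $J_1(p_b)>0$.

If $b\ge\frac{17}2$, then $p_b\ge\frac{15}4$, and $H_\infty-H\le0.0182\max\{p-2,0\}$ by \eqref{eq:eps}. Since $J_1$ is decreasing,
\[
J_1(p_b)\le J_1(\tfrac{15}4)\le\frac1{17}-0.0635+0.0182\int_2^{15/4}\frac{q-2}{q^2}dq<-0.0046+0.003<0.\qedhere
\]
\end{proof}

\subsection{Inequalities at the critical phase}
In the rest of this section $b=b_*$. Then $J_1>0$ on $(0,p_b)$ and $J_1(p_b)=0$. Define
\[
J_2=\int_g^{g_b}J_1\,dg,\qquad\rho_1=\frac{J_1}v,\qquad\rho_2=\frac{J_2}{J_1},\qquad T=\frac{(1+b)M}{b-1+M}.
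\]
Since $dJ_2/dp=-mJ_1/p=-p^{-2}+O(1)$ has no simple pole, each of $pv$, $pJ_1$, $pJ_2$ is smooth at $p=0$ with value $1$. So $\rho_1,\rho_2$ are smooth positive functions on $[0,p_b)$, equal to $1$ at $p=0$. By \eqref{eq:v},
\begin{equation}\label{eq:ric}
\rho_1'=w\rho_1-1,\qquad\rho_2'=\rho_2/\rho_1-1 .
\end{equation}

\begin{lem}\label{lem:T}
On $(0,p_b)$ we have $\rho_2>T$.
\end{lem}

\begin{proof}
Put $t=p/p_b$, $y=t(2-t)$, $c=\frac{b+1}4$ and $\ell=\frac{(b-1)^2}{4b}$. Then $m^2=1+\ell y$, $c\ge\frac94$ and $\frac{49}{32}\le\ell\le\frac53$. With
\[
P=\frac{bm^2+(1-t)m}{1+b},
\]
we have $T=m(1-t)/P$ and, by \eqref{eq:ids}, $T'=-ct/P^2$. Therefore
\[
(J_2-TJ_1)'=-Tv\,(A\Psi-1),\qquad\text{where}\quad A=\frac{pJ_1}{(1-t)H},\quad\Psi=P-\frac{ct}P .
\]
Since $J_2-TJ_1$ vanishes at $p_b$, it suffices to prove that $A\Psi>1$ for $0<t<1$.

We have $\frac{d}{dp}\log H=\epsilon-\frac p{2(1+p)(2+p)}$, and $\frac p{100}\le\frac p{2(1+p)(2+p)}\le0.086$ for $p\le p_b<\frac{15}4$. So \eqref{eq:eps} gives
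\begin{equation}\label{eq:Hslope}
-\frac{2}{5p_b}\le-0.106\le\frac{d}{dp}\log H\le0 .
\end{equation}

\smallskip\noindent{\bf Case 1: $t\ge\frac15$.} Since $J_1=\int_p^{p_b}H\,dq/q^2$, the number $A$ is the average of $H(q)/H(p)$ over $[p,p_b]$ with respect to $dq/q^2$. By \eqref{eq:Hslope} and the inequality $\log(1/t)\le(1-t)/\sqrt t$,
\[
A\ge1-\frac25\,t\Big(\frac{\log(1/t)}{1-t}-1\Big)\ge1-\frac25(\sqrt t-t)\ge\frac9{10}.
\]
Next, $(1-t)m\ge1-y$ gives $P\ge1+(c-1)y$. The resulting lower bound for $\Psi$ increases with $c$, because $t\le y$. Hence
\[
\Psi\ge1+\frac54y-\frac{9t}{4+5y}.
\]
The right hand side exceeds $\frac{10}9$ if and only if $\frac{225}4(2-t)^2>40+t^{-1}+4t^{-2}$. Both sides of this inequality decrease in $t$. On the intervals $[\frac15,\frac13]$, $[\frac13,\frac23]$, $[\frac23,1]$ the left side is at least $156$, $100$, $56$ respectively, and the right side is at most $145$, $79$, $51$. So $A\Psi>1$.

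\smallskip\noindent{\bf Case 2: $t\le\frac15$.} Since $H\le1$, \eqref{eq:J1} gives $pJ_1\ge1-\ell t$. Hence
\[
\frac1A\le\frac{1-t}{1-\ell t}=1+(\ell-1)t+\frac{\ell(\ell-1)}{1-\ell t}t^2\le1+(\ell-1)t+\frac53t^2 .
\]
Since $d^2m/dt^2=-\ell(1+\ell)/m^3$, we have $m\ge1+\ell t-\frac12\ell(1+\ell)t^2$. Inserting this in the term $(1-t)m$ of $P$, and using $8<b<\frac{17}2$,
\[
P\ge1+(\ell+c-1)t-\ell\Big(1+\frac{1+b}{8b}\Big)t^2\ge1+(\ell+c-1)t-1.9\,t^2\ge1+2.4\,t .
\]
Thus $(P-1)/P\ge2.4\,t/1.48\ge1.62\,t$, and
\[
\Psi=P-ct+ct\,\frac{P-1}P\ge1+(\ell-1)t+1.74\,t^2>\frac1A.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:rho}
On $(0,p_b)$ we have $\rho_2\le\rho_1\le w$ and $\rho_1\le R+(w-R)\rho_2$.
\end{lem}

\begin{proof}
Let $D=\big(w-(1-w)p/b\big)v-J_1$. By \eqref{eq:v}, $D\to0$ as $p\to0$, and
\[
\frac{D'}v=(1-w)(1+w)+w'\Big(1+\frac pb\Big)+\frac{(1-w)p}{b}\Big(w-\frac1m\Big).
\]
By \eqref{eq:ids}, $wm\ge Rm\ge1$ and $-w'\le(1-w)(1+R)/m^2$. Also $m^2=1+p(b-1-p)/b\ge1+p/b$. Hence $D'\ge0$, and so
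\begin{equation}\label{eq:rho1}
\rho_1\le w-(1-w)p/b\le w .
\end{equation}
It follows that $(J_1^2/v-J_2)'=J_1(w\rho_1-1)\le0$. Since $J_1^2/v-J_2$ vanishes at $p_b$, it is non-negative, which says that $\rho_2\le\rho_1$. Finally, Lemma~\ref{lem:T} gives
\[
1-\rho_2\le1-T=\frac{b(m-1+t)}{bm+1-t}\le m-1+t\le p .
\]
Since $R+(w-R)\rho_2=w-(1-w)(1-\rho_2)/b$, the last claim follows from \eqref{eq:rho1}.
\end{proof}

\section{Necessity of stability}\label{sec:necessity}

By Proposition~\ref{prop:CZ}, only (B) needs to be proved. We use the following form of the Chern-Weil formula.

\begin{lem}\label{lem:CW}
Fix a Hermitian metric on $E_1$ and a smooth $\cV\in\Omega^{1,0}({\rm End}\,E_1)$. Set
\[
\cH=K-\alpha I+\dv\cV+(\dv\cV)^\dagger+\cV^\dagger\cV .
\]
If $S\subset E_1$ is a holomorphic subbundle with orthogonal projection $\Pi_S$, then
\[
2\pi(\deg S-\lambda\rk S)=\int_X\Tr(\Pi_S\cH)-\int_X|\nabla\Pi_S-\cV\Pi_S|^2 .
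\]
\end{lem}

\begin{proof}
We have $2\pi\deg S=\int_X\big(\Tr(\Pi_SK)-|\nabla\Pi_S|^2\big)$ and $\nabla\Pi_S=(\nabla\Pi_S)\Pi_S$. Add twice the real part of
\[
0=\int_X\dv\Tr(\Pi_S\cV)=\int_X\big(\langle\cV\Pi_S,\nabla\Pi_S\rangle+\Tr(\Pi_S\dv\cV)\big)
\]
and complete the square.
\end{proof}

\begin{prop}\label{prop:B}
If $b\le b_*$, and $\cE$ is irreducible and admits a solution of the dHYM system, then {\rm(B)} holds.
\end{prop}

\begin{proof}
If $p\equiv p_b$ and $\gamma\equiv0$, then $E_1=L\oplus Q$ holomorphically, so $Q=0$. In this case $a_L=\mu/(1+p)<\mu$ by \eqref{eq:scalar}, and (B) holds. By Lemma~\ref{lem:max} we may therefore assume that $p<p_b\le p_{b_*}$ on $X$.

\smallskip\noindent{\bf Step 1: Comparison with the critical phase.} The parameter $b$ enters \eqref{eq:dv} only through the second equation, which we write as
\[
a_2=\frac{\mu+\frac12|\nabla\phi|^2}{b_*-p}+\Xi,\qquad\Xi\ge0 .
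\]
In the rest of this proof, all the functions of Sections~\ref{sec:normal} and~\ref{sec:critical} are those with parameter $b_*$. By \eqref{eq:N1} and \eqref{eq:blocks}, the curvature of $\tilde h_1$ is
\[
\tilde K=\alpha I-\cP\,\Pi,\qquad\text{where}\quad\cP=\mu-a_L+\Delta\log(1+p/2)-|\gamma|^2 .
\]
We claim that, where $\phi\ne0$,
\begin{equation}\label{eq:P}
\begin{aligned}
\Delta g&=R|\gamma|^2-\mu M+m\,\Xi,\\
\cP&=\Big(\frac1T-w\Big)M\mu+w'|\del g|^2-(1-w)(1+R)|\gamma|^2+\frac{p\,\Xi}{2+p}.
\end{aligned}
\end{equation}
If $\Xi=0$, this follows from \eqref{eq:N2}, \eqref{eq:Dg} and
\[
\cP=\mu-\hat a_L+(w-1)\Delta g+w'|\del g|^2-|\gamma|^2 .
\]
These are pointwise algebraic consequences of \eqref{eq:scalar} and $\Delta\log p=a_2-a_L$. Adding $\Xi$ to $a_2$ adds $\Xi$ to $\Delta\log p$. It therefore adds $m\Xi$ to $\Delta g$ and $p\Xi/(2+p)$ to $\cP$, which proves the claim.

\smallskip\noindent{\bf Step 2: The choice of metric and $1$-form.} Let
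\[
\Theta=\frac{\rho_2}{\rho_1},\qquad\vartheta=\log\Theta,\qquad k=1-\frac1\Theta,\qquad k_2=\frac{k}{\rho_1}=\frac1{\rho_1}-\frac1{\rho_2},\qquad\psi=\frac1{\rho_2}-w .
\]
By Lemma~\ref{lem:rho}, $k\le0$ and $\psi\ge0$. By \eqref{eq:ric},
\begin{equation}\label{eq:kids}
\vartheta'=2k_2+\psi,\qquad k'+k\vartheta'=\vartheta',\qquad\psi'=-w'-k_2/\rho_2 .
\end{equation}
Let $h_*$ be obtained from $\tilde h_1$ by multiplying the metric on $L$ by $\Theta$. Its second fundamental form is $\gamma_*=\Theta\gamma$, and $|\gamma_*|^2=\Theta|\gamma|^2$. We apply Lemma~\ref{lem:CW} to $h_*$ and
\[
\cV=k\zeta,\qquad\zeta=\gamma_*+\rho_1^{-1}\del g\,\Pi .
\]
Since $k/p$ is a smooth function of $p$ and $\del g=m\,\del p/p$, the form $\cV$ is smooth on $X$.

\smallskip\noindent{\bf Step 3: Calculation of $\cH$.} By \eqref{eq:blocks} and \eqref{eq:N1}, the $LL$, $QL$ and $QQ$ blocks of $K_*-\alpha I$ are
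\[
-\cP-\Delta\vartheta+(\Theta-1)|\gamma|^2,\qquad-\vartheta'\langle\gamma_*,\del g\rangle,\qquad-k\gamma_*\gamma_*^\dagger .
\]
Taking $\dv$ in ${\rm End}\,E_1$, we have
\[
\dv\gamma_*=\gamma_*\gamma_*^\dagger-|\gamma_*|^2\Pi+\vartheta'\langle\gamma_*,\del g\rangle,\qquad\dv(\del g\,\Pi)=\Delta g\,\Pi+\langle\gamma_*,\del g\rangle^\dagger .
\]
So the blocks of $\dv\cV+(\dv\cV)^\dagger+\cV^\dagger\cV$ are
\[
(k^2-2k)\Theta|\gamma|^2+2k_2\Delta g+(2k_2'+k_2^2)|\del g|^2,\qquad(k'+k\vartheta'+k_2)\langle\gamma_*,\del g\rangle,\qquad2k\gamma_*\gamma_*^\dagger .
\]
Adding and using \eqref{eq:kids}, the blocks of $\cH$ are
\[
-\cP+\Big(\frac1\Theta-1\Big)|\gamma|^2-\psi\Delta g+\Big(w'+\frac k{\rho_1^2}\Big)|\del g|^2,\qquad\frac k{\rho_1}\langle\gamma_*,\del g\rangle,\qquad k\gamma_*\gamma_*^\dagger .
\]
Substituting \eqref{eq:P}, we arrive at
\[
\cH=k\,\zeta\zeta^\dagger-\left[\Big(\frac1T-\frac1{\rho_2}\Big)M\mu+\frac{R+(w-R)\rho_2-\rho_1}{\rho_2}|\gamma|^2+\Big(\frac p{2+p}+m\psi\Big)\Xi\right]\Pi .
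\]
By Lemmas~\ref{lem:T} and~\ref{lem:rho}, the bracket is strictly positive where $\phi\ne0$. Since $k\le0$, we have $\cH\le0$, and Lemma~\ref{lem:CW} gives $\deg S\le\lambda\rk S$.

If equality holds, then $\Pi\,\Pi_S=0$. Hence $\cV\Pi_S=0$, and so $\nabla\Pi_S=0$. Then $E_1=S\oplus S^\perp$ holomorphically with $L\subset S^\perp$, contradicting irreducibility.
\end{proof}

Propositions~\ref{prop:CZ} and~\ref{prop:B} prove Theorem~\ref{thm:main}(ii).

\section{Existence of solutions}\label{sec:existence}

In this section $b>1$ is arbitrary and $\cE$ is $Z$-stable. We proceed in three steps.
\begin{itemize}
\item Step 1: Write \eqref{eq:N1} and \eqref{eq:N2} as the Euler-Lagrange equations of a functional $\cF$.
\item Step 2: Prove that $\cF$ is proper, by comparing it with the classical vortex functional.
\item Step 3: Minimize a penalized functional, and remove the penalty using the triangular structure of the equations.
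\end{itemize}

\subsection{The functional}
By (A), (B) and \eqref{eq:phase}, the triple is stable of degree zero in the sense of \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{AG}, for the parameters $(1,b)$ and $(\alpha,\alpha_0)$. Their correspondence \cite[Theorem 3.1]{AG} (see also \cite[Theorem 5.2]{CZ}) gives metrics $(h_1^0,h_2^0)$ solving
\begin{equation}\label{eq:classical}
K_1+\phi\phi^\dagger=\alpha I,\qquad bK_2-|\phi|^2=\alpha_0 .
\end{equation}
Norms in this section refer to these metrics, unless they involve $\gamma$.

Choose a full flag of holomorphic subbundles $L=F_1\subset\dots\subset F_n=E_1$, and put $L_i=F_i/F_{i-1}$ and $L_0=E_2$. Let $\kappa_i$ be the curvature of the induced metric on $L_i$. The metric $h^0_1$ gives a smooth splitting $E_1=\bigoplus_{i\ge1}L_i$, in which $\dbar_{E_1}=\dbar_0+B^0$ with $\dbar_0$ diagonal and $B^0$ strictly upper triangular. Any pair of metrics can be written uniquely as
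\[
\hat h_1(e,e)=\sum_{i\ge1}e^{u_i}|(\xi e)_i|^2,\qquad\hat h_2=e^{u_0}h_2^0,
\]
where the $u_i$ are real functions and $\xi$ is unipotent and upper triangular. Define $B$ by $\dbar_0+B=\xi\,\dbar_{E_1}\xi^{-1}$, that is,
\begin{equation}\label{eq:xi}
\dbar_0\xi=\xi B^0-B\xi .
\end{equation}
By the formula for the Donaldson functional of an extension \cite{Do85}, the Donaldson functional of $\hat h_1$ is, up to a constant,
\[
\sum_{i\ge1}\int_X\big(\tfrac12|\del u_i|^2+\kappa_iu_i\big)+\sum_{i<j}\int_Xe^{u_i-u_j}|B_{ij}|^2 .
\]
Its first variation is $\int_X\Tr(\hat h_1^{-1}\,\delta\hat h_1\,\hat K_1)$.

Fix an admissible extension with $M=-e^g$ for large $g$, and define $G$ by $G'=\frac{b-1-bM}{1+b}$ and $G(-\infty)=0$. Both $G$ and $W$ are smooth functions of $e^g\in[0,\infty)$. Both $G$ and $G'$ are bounded above and below by positive multiples of $e^g$. Put
\[
e^g=e^{u_1-u_0}|\phi|^2,\qquad U_1=u_1+W(g),\qquad U_j=u_j\quad(j\ge2),
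\]
and define
\begin{align*}
\cF(u,\xi)={}&\sum_{i\ge1}\int_X\big(\tfrac12|\del u_i|^2+(\kappa_i-\alpha)u_i\big)+\int_X\big(\tfrac b2|\del u_0|^2+(b\kappa_0-\alpha_0)u_0\big)\\
&+\sum_{i<j}\int_Xe^{U_i-U_j}|B_{ij}|^2+\mu\int_XG(g).
\end{align*}
By \eqref{eq:phase}, $\cF$ is unchanged when the same constant is added to all the $u_i$. We therefore impose $\int_Xu_0=0$; this produces no Lagrange multiplier.

\begin{lem}\label{lem:EL}
If $\cF$ has a smooth critical point, then $\cE$ admits a solution of the dHYM system.
\end{lem}

\begin{proof}
Let $\tilde h_1$ be the metric with coordinates $(U_1,\dots,U_n,\xi)$. Then $|\gamma|^2=\sum_je^{U_1-U_j}|B_{1j}|^2$. As a function of $\xi,u_2,\dots,u_n$, the functional $\cF$ is the Donaldson functional of $\tilde h_1$ minus $\alpha\int_X\sum_{j\ge2} u_j$, up to a constant. Varying these variables shows that $\tilde K-\alpha I$ has only an $LL$ block, which is \eqref{eq:N1}. Varying $u_1$ and $u_0$ gives
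\[
\hat K_L-\alpha+w|\gamma|^2+\mu G'=0,\qquad b\hat K_2-\alpha_0+(1-w)|\gamma|^2-\mu G'=0 .
\]
These are \eqref{eq:N2}, so Lemma~\ref{lem:converse} applies.
\end{proof}

\subsection{Properness}
Write $\hat h_1=h^0_1e^{s_1}$, and let $s=(s_1,u_0)$ and $|s|=|s_1|+|u_0|$. Pointwise we have $|u_i|\le|s|$ and $|\xi|\le Ce^{|s|}$.

\begin{lem}\label{lem:proper}
There are $\delta,C>0$ such that $\cF\ge\delta\|s\|_{L^1}-C$ for all smooth $(u,\xi)$ with $\int_Xu_0=0$.
\end{lem}

\begin{proof}
Let $\cM$ be obtained from $\cF$ by replacing $W$ with $0$ and $\mu G$ with $e^g$. Since $W\ge-C$ and $\mu G\ge e^{g-C}$, we have
\[
\cF(u,\xi)\ge\cM(u_0,u_1-C,u_2,\dots,u_n,\xi)-C' .
\]
This shift of $u_1$ changes $|s|$ by a bounded amount, so it suffices to prove the estimate for $\cM$.

Now $\cM$ is the usual functional for \eqref{eq:classical}, and we follow an argument of Donaldson \cite{Do87}. The functional is convex along lines $\tau\mapsto\tau s$ and is critical at $s=0$. Donaldson's formula \cite{Do87,Si} and the inequality $(e^x-1-x)/x^2\ge1/(2+|x|)$ give, with $\bar s=s_1-u_0I$,
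\[
\cM(s)-\cM(0)\ge\int_X\Big(\frac{|\dbar s_1|^2}{2+2|s_1|}+\frac b2|\del u_0|^2+\big\langle(e^{\bar s}-I-\bar s)\phi,\phi\big\rangle\Big).
\]
By convexity it is enough to bound the right side below by a positive constant when $\|s\|_{L^1}=1$. Suppose it tends to $0$ along a sequence. Then $u_0\to0$ in $L^2$, and $\|\dbar s_1\|_{L^1}\to0$ by Cauchy-Schwarz. Since $s_1$ is Hermitian, its full covariant derivative tends to $0$ in $L^1$. A subsequence therefore converges in $L^1$ to a non-zero parallel endomorphism $s_\infty$, and $s_\infty\phi=0$ by Fatou's lemma. Then $(s_\infty,0)$ is a non-scalar endomorphism of the triple, contradicting Proposition~\ref{prop:CZ}.
\end{proof}

\subsection{Minimization}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
We use the Moser-Trudinger inequality in the following form: if $u$ is bounded in $W^{1,2}(X)$, then $e^{\pm u}$ is bounded and precompact in every $L^r$, $r<\infty$. For $0<\varepsilon\le1$ consider
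\[
\cF_\varepsilon=\cF+\varepsilon\sum_{i<j}\int_X|B_{ij}|^4\qquad\text{on}\qquad\Big\{(u,\xi)\in W^{1,2}\times W^{1,4}:\int_Xu_0=0\Big\}.
\]
The functionals are continuous on this space, so Lemma~\ref{lem:proper} holds there by density and Fatou's lemma. On the set $\{\cF_\varepsilon\le\cF_1(0,I)\}$ it bounds $\|s\|_{L^1}$, and hence the linear terms of $\cF$. All other terms are non-negative, so on this set
\begin{equation}\label{eq:energy}
\|s\|_{L^1}+\|u\|_{W^{1,2}}+\sum_{i<j}\int_X\big(e^{U_i-U_j}|B_{ij}|^2+\varepsilon|B_{ij}|^4\big)\le C,
\end{equation}
with $C$ independent of $\varepsilon$.

\smallskip\noindent{\bf Control of $\xi$.} We claim that, given \eqref{eq:energy}, a bound for $B$ in $L^r$ with $r>2$ implies a bound for $\xi$ in $W^{1,r}$. The right side of the $(i,j)$ entry of \eqref{eq:xi} involves only entries of $\xi$ closer to the diagonal. By induction on $j-i$, the entry $\xi_{ij}$ is thus a holomorphic section plus a section bounded in $W^{1,r}\subset C^0$. By \eqref{eq:energy}, $|\xi|\le C$ on a set of area at least $V_X/2$. An unbounded sequence of holomorphic sections has a subsequence tending to infinity almost everywhere, so the holomorphic part is bounded too.

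For fixed $\varepsilon$, a minimizing sequence is therefore bounded in $W^{1,2}\times W^{1,4}$. Along a subsequence $\xi$ converges uniformly, $B$ converges weakly in $L^4$, and the weights $e^{(U_i-U_j)/2}$ and $G(g)$ converge in every $L^r$. By lower semicontinuity, $\cF_\varepsilon$ has a minimizer.

\smallskip\noindent{\bf Uniform estimates.} At this minimizer let
\[
\Gamma_{ij}=\big(e^{U_i-U_j}+2\varepsilon|B_{ij}|^2\big)B_{ij}.
\]
By \eqref{eq:energy}, and uniformly in $\varepsilon$, $\Gamma$ is bounded in $L^{4/3}$ and $B$ is bounded in $L^q$ for every $q<2$. Let $\eta$ be smooth and strictly upper triangular. The variation $\xi\mapsto(I+\tau\eta)\xi$ changes $B$ to first order by $[\eta,B]-\dbar_0\eta$, so
\begin{equation}\label{eq:Gamma}
\int_X\langle\Gamma,\dbar_0\eta-[\eta,B]\rangle=0 .
\end{equation}
If $\eta$ has only an $(i,j)$ entry, the non-zero entries of $[\eta,B]$ are further from the diagonal. Hence $\dbar_0^*\Gamma_{ij}$ is a sum of products of an entry $\Gamma_{kl}$ with $l-k>j-i$ and an entry of $\bar B$. The operator $\dbar_0^*$ is elliptic on $(0,1)$-forms on a Riemann surface. By downward induction on $j-i$, each $\Gamma_{ij}$ is bounded in $W^{1,q}$ for all $q<2$, and so in $L^r$ for all $r<\infty$.

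Since $|B_{ij}|\le e^{U_j-U_i}|\Gamma_{ij}|$, $B$ is bounded in every $L^r$, and $\xi$ is bounded in every $W^{1,r}$. The equation for $u_i$ expresses $\Delta u_i$ as a combination, with bounded coefficients, of $1$, $G'(g)$ and the functions $e^{U_k-U_l}|B_{kl}|^2$. So $u$ is bounded in every $W^{2,r}$.

\smallskip\noindent{\bf The limit.} Along a sequence $\varepsilon\to0$, $u$ converges in $C^1$, $\xi$ converges in $C^0$, and $\Gamma$ converges in every $L^r$. Since $\varepsilon|B|^3\to0$ in every $L^r$, so does $B$. The limit solves the Euler-Lagrange equations of $\cF$ weakly, with $\Gamma_{ij}=e^{U_i-U_j}B_{ij}$. Now \eqref{eq:Gamma} gives $B\in W^{1,r}$, and then $u\in W^{3,r}$ and $\xi\in W^{2,r}$. Iterating, the limit is smooth, and Lemma~\ref{lem:EL} completes the proof.
\end{proof}

\section{Unstable solutions beyond the critical phase}\label{sec:examples}

In this section $b>b_*$, so $J_1(p_b)<0$ by Lemma~\ref{lem:bstar}. We look for rotationally symmetric solutions on $X=\PP^1$, treating the area form as one of the unknowns. Fix an admissible extension with $M=-1$ for large $g$.

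\subsection{A system of ordinary differential equations}
Let $\nu$ be a non-negative measure on $\mathbb R$ with finite mass $\bar\nu$ and finite first moment. Dots denote derivatives in $x\in\mathbb R$. Consider the system
\begin{equation}\label{eq:ode}
\begin{gathered}
\fm(x)=\int_{-\infty}^xe^\chi dx,\qquad\dot g=\int_{-\infty}^x\big(Re^\chi dx-M\,d\nu\big),\\
\dot\chi=1-\frac{(b-1)\,\nu((-\infty,x])+(b+2)\fm+bR\dot g}{b+1},
\end{gathered}
\end{equation}
with $g\to g_0$ and $\chi-x\to\chi_0$ as $x\to-\infty$. Since $M\le\frac{b-1}b$ and $0<R\le1$, we have $bR\dot g\ge-(b-1)\,\nu((-\infty,x])$. Therefore
\begin{equation}\label{eq:decay}
\dot\chi\le1-\frac{b+2}{b+1}\fm .
\end{equation}
In particular $e^\chi\le e^{x+\chi_0}$. The term $R\dot g$ is the derivative of a Lipschitz function of $g$, so one more integration turns \eqref{eq:ode} into a Volterra system for $(g,\chi-x)$ with Lipschitz nonlinearities. It has a unique global solution, which depends continuously on $(g_0,\chi_0)$ by Gronwall's inequality.

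Choose $g_-<g_+<g_b$ such that $J_1<0$ on $[g_-,g_+]$, and a compact interval $\mathcal I$ with non-empty interior inside $\big(1/M(g_-),1/M(g_+)\big)$. When $\nu=0$, $g$ is convex and strictly increasing, and a change of $\chi_0$ is a translation in $x$. So for $g_0<g_-$ and $g_1\in[g_-,g_+]$ there is a unique $\chi_0$, continuous in $(g_0,g_1)$, for which the solution with $\nu=0$ has $g(0)=g_1$. We use $(g_0,g_1)$ to parametrize the initial data for every $\nu$.

\begin{lem}\label{lem:asym}
Let $\nu=\bar\nu\delta_0$. As $g_0\to-\infty$, uniformly in $g_1\in[g_-,g_+]$ and $\bar\nu\in\mathcal I$,
\[
\fm(\infty)\to1,\qquad\dot g(\infty)\to1-\bar\nu M(g_1).
\]
Moreover, $\fm(0)>1$ for all sufficiently negative $g_0$.
\end{lem}

\begin{proof}
For $x<0$ we have $\ddot g=Re^\chi$ and $0<\dot g\le\fm$. Multiplying the equation for $\dot\chi$ by $e^\chi$ and integrating gives
\begin{equation}\label{eq:first}
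e^\chi=\fm(1-\fm)+\frac b{2(b+1)}(\fm^2-\dot g^2)=\fm(1-\fm)+\frac{\fm+\dot g}2\int_{-\infty}^x(1-w)e^\chi dx .
\end{equation}
While $\fm<1$, this gives $d\fm/dg\ge1-\fm$. Hence $1-\fm\le e^{g_0-g}$.

Given a small $\eta>0$, choose $g_\eta<g_-$ such that $R\ge1-\eta$ for $g\le g_\eta$. In this region $\dot g\ge(1-\eta)\fm$, so $0<e^\chi\le\fm(1-\fm)+\eta\fm^2$. Thus, if $g_0$ is sufficiently negative, then at the time when $g=g_\eta$ we have
\[
|\fm-1|+|\dot g-1|+e^\chi\le C\eta .
\]
From then on $\dot\chi\le-\frac1{2(b+1)}$ by \eqref{eq:decay}, so the remaining integral of $e^\chi$ is at most $C\eta$. As $\eta$ is arbitrary, $\fm(\infty)\to1$ and $\int Re^\chi dx\to1$. This proves the two limits.

The same estimates show that, for each fixed $g_2<g_-$, both $\fm$ and $\dot g$ tend to $1$ uniformly on $\{x<0:\ g\ge g_2\}$. There $d\chi/dg\to1-\frac{b+2+bR}{b+1}=-w$, so $e^{\chi-\chi(0)}\to v(g)/v(g_1)$ by \eqref{eq:v}. Evaluating \eqref{eq:first} as $x\to0^-$, we get
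\[
\liminf_{g_0\to-\infty}\frac{\fm(0)(\fm(0)-1)}{e^{\chi(0)}}\ge\frac1{v(g_1)}\int_{g_2}^{g_1}(1-w)v\,dg-1,
\]
uniformly in $g_1$. As $g_2\to-\infty$, the right side tends uniformly to $-J_1(g_1)/v(g_1)>0$ by \eqref{eq:v}.
\end{proof}

For an integer $N\ge1$, put $x=N\log|z|^2$ and $\omega_0=i\,\del x\wedge\dbar x=N\,dx\wedge d(\arg z)$ on $\mathbb C^*\subset\PP^1$.

\begin{lem}\label{lem:shoot}
Suppose $b-1\ne3\alpha^2$. There are an integer $N\ge1$, a density $\nu(x)$ such that $\nu\omega_0$ extends to a smooth positive area form on $\PP^1$, and a solution of \eqref{eq:ode} with $\dot g(\infty)=0$ and $\fm_*:=\fm(\infty)>1$, such that
\begin{equation}\label{eq:degrees}
d_0=N\Big(\frac{2\bar\nu-\fm_*}{1+b}-\frac{\bar\nu}{1+\alpha^2}\Big),\qquad d_1=N\Big(\frac{\alpha^2\bar\nu}{1+\alpha^2}+\fm_*\Big)
\end{equation}
are integers.
\end{lem}

\begin{proof}
First take $\nu=\bar\nu\delta_0$. By Lemma~\ref{lem:asym} and compactness, we can choose $g_0^+$, then $\eta>0$, and then $g_0^-<g_0^+$, so that the following hold on the rectangle $[g_0^-,g_0^+]\times[g_-,g_+]$ for all $\bar\nu\in\mathcal I$:
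\begin{itemize}
\item $\fm(0)>1$ everywhere;
\item $\dot g(\infty)<0$ on the side $g_1=g_-$, and $\dot g(\infty)>0$ on the side $g_1=g_+$;
\item $\fm(\infty)<1+\eta$ on the side $g_0=g_0^-$, and $\fm(\infty)>1+2\eta$ on the side $g_0=g_0^+$.
\end{itemize}
The linear map $(\bar\nu,\fm_*)\mapsto(d_0/N,d_1/N)$ has determinant $\frac{3\alpha^2+1-b}{(1+\alpha^2)(1+b)}\ne0$. So we can fix $\bar\nu\in\mathcal I$, $\fm_*\in(1+\eta,1+2\eta)$ and $N$ for which $d_0,d_1$ are integers.

Next choose densities $\nu_j$ of mass $\bar\nu$, with $\nu_j\omega_0$ smooth and positive on $\PP^1$ and $\int|x|\nu_j\,dx\to0$. By Gronwall's inequality, $(g,\chi-x)$ converges to the solution for $\bar\nu\delta_0$, uniformly on half-lines $(-\infty,x_1]$ and uniformly on the rectangle. In particular $\fm(0)>1$ for large $j$, so \eqref{eq:decay} gives $e^\chi\le Ce^{-x/(b+1)}$ for $x\ge0$. It follows that $\fm(\infty)$ and $\dot g(\infty)=\int(Re^\chi-M\nu_j)\,dx$ are continuous on the rectangle and converge uniformly as $j\to\infty$.

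For large $j$ the strict inequalities on the four sides persist. The Poincar\'e-Miranda theorem then gives a point of the rectangle at which $\dot g(\infty)=0$ and $\fm(\infty)=\fm_*$.
\end{proof}

\subsection{Construction of the bundle}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
The hypotheses on $\htheta$ say that $b>b_*$ and $b-1\ne3\alpha^2$. Take the solution given by Lemma~\ref{lem:shoot}, and let $\omega=\mu^{-1}\nu\omega_0$. Define functions $u_Q,u_L,u_2$ of $x$, with derivatives vanishing at $-\infty$, by
\begin{align*}
-\ddot u_Q+\frac{\nu}{1+\alpha^2}&=\nu+e^\chi,\\
-\ddot u_L+\frac{\nu}{1+\alpha^2}&=\frac{2+bM}{1+b}\nu-we^\chi,\\
-\ddot u_2+\frac{\nu}{1+\alpha^2}&=\frac{2-M}{1+b}\nu-\frac{1-R}{1+b}e^\chi .
\end{align*}
By \eqref{eq:ode}, the additive constants can be chosen so that
\[
g=u_L-u_2,\qquad\chi=x+u_Q-u_L-W(g).
\]
Since $\dot g(\infty)=0$, \eqref{eq:degrees} gives $\dot u_L(\infty)=\dot u_2(\infty)=-d_0/N$ and $\dot u_Q(\infty)=-d_1/N$. These limits, and those at $-\infty$, are attained exponentially fast. Thus $e^{u_Q}$, $\hat h_L=e^{u_L}$ and $\hat h_2=e^{u_2}$ define metrics on
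\[
Q=\mathcal O(d_1),\qquad L=\mathcal O(d_0),\qquad E_2=\mathcal O(d_0)
\]
whose logarithms are bounded in local frames at both poles.

By \eqref{eq:decay}, $1-(d_1-d_0)/N=\dot\chi(\infty)<0$, so $d_1-d_0\ge N+1$. Hence $\gamma=Nz^{N-1}dz$ is a global holomorphic $1$-form with values in ${\rm Hom}(L,Q)$. For the metrics $e^{W}\hat h_L$ and $e^{u_Q}$ it satisfies $|\gamma|^2\omega=e^\chi\omega_0$. The three equations above are now exactly the curvature equations in \eqref{eq:N1} and \eqref{eq:N2} on $\mathbb C^*$. Their right hand sides are bounded near the poles, so the singularities are removable, and the metrics are smooth on $\PP^1$ by elliptic regularity.

Let $E_1$ be the orthogonal sum $L\oplus Q$ with these metrics, and with the holomorphic structure whose off-diagonal term is $-\gamma^\dagger$. Its second fundamental form is $\gamma$. Let $\phi$ be the inclusion $E_2=L\subset E_1$. By Lemma~\ref{lem:converse}, the associated bundle $\cE$ carries a metric satisfying \eqref{eq:dhym} with the given $\htheta$. Taking the trace in \eqref{eq:dhym} and integrating shows that $\htheta$ is the phase of $\cE$.

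Under Serre duality, the class of the extension $0\to L\to E_1\to Q\to0$ is a non-zero multiple of the functional $\langle\,\cdot\,,\gamma\rangle_{L^2}$ on holomorphic $1$-forms with values in ${\rm Hom}(L,Q)$. This functional is non-zero, so the extension does not split. After subtracting a scalar, an endomorphism of the triple vanishes on $E_2$ and $L$, and so is a map $Q\to E_1$. Its composition with $E_1\to Q$ is zero because the extension does not split. It is therefore a map $Q\to L$, and vanishes because $d_1>d_0$. So $\cE$ has only scalar equivariant endomorphisms.

On the other hand, by rotational symmetry the functional annihilates $z^jdz$ for all $j\ge N$. Hence the extension splits over the subsheaf $S=Q(-N\cdot0)$, and $S$ injects into $E_1$. Since $V_X=2\pi N\bar\nu/\mu$, we have $\lambda=N\alpha^2\bar\nu/(1+\alpha^2)$. Therefore
\[
\deg S-\lambda=d_1-N-\lambda=N(\fm_*-1)>0 .
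\]
The saturation of $S$ violates (B), and $\cE$ is not $Z$-stable.
\end{proof}

\section{Further comments}\label{sec:comments}

If $\tan\htheta=\frac{4\pi}{3\sigma}$ and $\cE$ has rank $3$, then $V_X$ drops out of \eqref{eq:phase}, which becomes $\deg E_1+b\deg E_2=0$. This is why Lemma~\ref{lem:shoot} omits that phase. When it lies above $\theta_*$, we do not know whether there is an unstable solution of exactly that phase. The optimality of $\theta_*$, for each $\sigma$, is not affected.

The area forms in Section~\ref{sec:examples} concentrate near a circle. For a particular $(X,\omega)$, for instance one of constant curvature, stability may be necessary in a larger range of phases. We have not addressed uniqueness of solutions, nor the conjecture of \cite{CZ} that $Z$-stability implies Bridgeland stability.

\begin{thebibliography}{99}

\bibitem{AG} L. \'Alvarez-C\'onsul and O. Garc\'ia-Prada, \emph{Hitchin-Kobayashi correspondence, quivers, and vortices}, Comm. Math. Phys. 238 (2003), 1--33.

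\bibitem{AB} D. Arcara and A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. 15 (2013), 1--38.

\bibitem{Br} S. B. Bradlow, \emph{Special metrics and stability for holomorphic bundles with global sections}, J. Differential Geom. 33 (1991), 169--213.

\bibitem{CZ} T. C. Collins and Y. Zhang, \emph{The deformed Vortex equations and equivariant stability conditions}, arXiv:2607.17459.

\bibitem{DMS} R. Dervan, J. B. McCarthy and L. M. Sektnan, \emph{$Z$-critical connections and Bridgeland stability conditions}, Camb. J. Math. 12 (2024).

\bibitem{Do85} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem{Do87} S. K. Donaldson, \emph{Infinite determinants, stable bundles and curvature}, Duke Math. J. 54 (1987), 231--247.

\bibitem{GP} O. Garc\'ia-Prada, \emph{Dimensional reduction of stable bundles, vortices and stable pairs}, Internat. J. Math. 5 (1994), 1--52.

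\bibitem{Gh} K. Ghosh, \emph{Vortex-type equations on compact Riemann surfaces}, arXiv:2011.07268.

\bibitem{GU} A. Gon\c calves and K. Uhlenbeck, \emph{Moduli space theory for constant mean curvature surfaces immersed in space-forms}, Comm. Anal. Geom. 15 (2007), 299--305.

\bibitem{HLT} Z. Huang, M. Lucia and G. Tarantello, \emph{Donaldson functional in Teichm\"uller theory}, arXiv:2012.02214.

\bibitem{KS} J. Keller and C. Scarpa, \emph{$Z$-critical equations for holomorphic vector bundles on K\"ahler surfaces}, preprint, 2024.

\bibitem{LS} Y. Li and H.-Y. Sun, \emph{A three-block higher-rank deformed Hermitian-Yang-Mills correspondence on $\PP^1\times\PP^1$}, arXiv:2610.18788.

\bibitem{Pi} V. P. Pingali, \emph{A vector bundle version of the Monge-Amp\`ere equation}, Adv. Math. 360 (2020).

\bibitem{Si} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

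\bibitem{Tak} R. Takahashi, \emph{$J$-equation on holomorphic vector bundles}, arXiv:2112.00550.

\bibitem{Tar} G. Tarantello, \emph{Asymptotics for minimizers of a Donaldson functional and mean curvature $1$-immersions of surfaces into hyperbolic $3$-manifolds}, arXiv:2207.03415.

\end{thebibliography}

\end{document}
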